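\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the Borenstein--Croot theorem on rich lines in grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Erd\H os and Szemer\'edi \cite{ES} discovered that a finite set of integers
cannot have both few sums and few products. Elekes \cite{elekes} turned this
into a question of geometry, and obtained
$$
\max(|A+A|,\ |A.A|)\ \gg\ |A|^{5/4}
$$
for finite sets of reals. His argument concerns lines that are {\it $r$-rich}
in a grid, meaning that they contain at least $r$ of its points. If $A$ had
few sums and few products, then $(A+A) \times (A.A)$ would carry about $|A|$
bundles of $|A|$ parallel rich lines each, which is more than the
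Szemer\'edi--Trotter theorem \cite{ST} allows.

In an $n \times n$ grid, that theorem bounds the number of
$n^{1-\delta}$-rich lines by $O(n^{1+3\delta})$, so it does not directly
exclude any family of fewer than $n$ lines. Borenstein and Croot \cite{BC}
showed that far smaller families of bundles are also impossible.

\begin{theorem} \label{main}
Given $\eps > 0$, there are $\delta > 0$ and $n_0$ with the following
property. Let $A, B \subset \R$ have $n \geq n_0$ elements each, and consider
a family of lines in which
\begin{itemize}
\item at least $n^\eps$ different slopes occur; and
\item each member is parallel to at least $n^\eps$ other members.
\end{itemize}
Then some member contains fewer than $n^{1-\delta}$ points of $A \times B$.
\end{theorem}

They also formulated a version of a conjecture of Solymosi, which implies
Theorem \ref{main}. It was proved by Amirkhanyan, Bush, Croot and Pryby
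\cite{ABCP}.

\begin{theorem} \label{general}
The conclusion of Theorem \ref{main} also holds for every family of at least
$n^\eps$ lines of which no two are parallel and no three are concurrent.
\end{theorem}

The proof in \cite{BC} composes rich lines until their number stops growing,
extracts sets of intercepts with large additive energy, and finishes with an
iterated sum-product estimate derived from Szemer\'edi--Trotter. The proof in
\cite{ABCP} uses Theorem \ref{main} as an ingredient. The simplest earlier
route to either theorem that we know of is Murphy's \cite{murphy}. It combines
an asymmetric Balog--Szemer\'edi--Gowers theorem for group actions with a
product theorem for the affine group.

Here we prove Theorem \ref{main} from the Cauchy--Schwarz inequality, the
pigeonhole principle and the ordering of $\R$. No incidence bound, sumset
inequality, product theorem or form of Balog--Szemer\'edi--Gowers is needed.
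The proof occupies Section \ref{proof_section}, and gives
$$
\delta\ =\ \frac{\eps}{8 \cdot 5^k}, \qquad k\ =\ \lfloor 2/\eps \rfloor + 1.
$$
In Section \ref{general_section} we obtain Theorem \ref{general} by changing
only the first step.

\subsection{Remarks}

The idea is to make differences shrink, where the distance between two elements
of $A$, or of $B$, is the difference of their ranks. Suppose that $N$ different
translations typically move a point to elements of $B$ within distance $R$ of
it. Neighbouring images are then only about $R/N$ apart, so we find a popular
difference $u$ at this smaller distance. Pulling $u$ back along $N$ lines with
distinct slopes $\lambda$ gives $N$ {\it different} translations $u/\lambda$,
now acting on $A$. We are back where we began, with $R/N$ in place of $R$.
After boundedly many rounds the distance is less than $1$, which is absurd.

Our $\delta$ is exponentially small in $1/\eps$, as is the one that follows
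from \cite{murphy}. Murphy's method also applies over $\mathbb{C}$ and
$\mathbb{F}_p$, whereas ours needs an ordered field.

\section{Proof of the main theorem} \label{proof_section}

Fix $\eps > 0$, let $n$ be large in terms of $\eps$, and put
$N = \lceil n^\eps/2 \rceil$. We discard horizontal and vertical lines, which
costs at most two slopes. Every remaining line $\ell$ is the graph of a
strictly monotone function $\ell(x) = \lambda_\ell x + \mu_\ell$. As in
\cite{BC}, let $X(\ell) \subseteq A$ and $Y(\ell) \subseteq B$ be the two
projections of $\ell \cap (A \times B)$.

We use Cauchy--Schwarz in the following form. If $S_1, \ldots, S_m$ are subsets
of an $n$-element set, then
\begin{equation} \label{CS}
\sum_{i,j} |S_i \cap S_j|\ =\ \sum_x |\{ i : x \in S_i \}|^2\ \geq\
\frac{1}{n} \Big( \sum_i |S_i| \Big)^2.
\end{equation}

\subsection{Systems of translations}

Let $L$ be a set of $N$ lines with distinct slopes, and let $\beta > 0$. A
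{\it $(\beta,R)$-system on $B$} for $L$ consists of a set $Z$ of $n$ reals, a
set $W$ of $N$ reals, and an interval $I_z$ for each $z \in Z$, such that
\begin{itemize}
\item each real number lies in $I_z$ for at most $R$ values of $z$; and
\item at least $\beta N^2 n$ triples $(z,w,\ell) \in Z \times W \times L$
satisfy
$$
z + w\ \in\ Y(\ell) \cap I_z.
$$
\end{itemize}
We call these triples {\it hits}. A system {\it on $A$} is defined in the same
way, with $X(\ell)$ in place of $Y(\ell)$. Every system has a hit, hence a
nonempty interval, and so $R \geq 1$.

\subsection{Producing a system from the rich lines} \label{start}

Suppose that every line of the family in Theorem \ref{main} is $\alpha n$-rich,
where $\alpha = n^{-\delta}$. Choose $N$ slopes and $N$ lines of each slope,
and arrange them in a square array
$$
\ell_{ij}(x)\ =\ \lambda_i x + \mu_{ij}, \qquad 1 \leq i,j \leq N.
$$
By (\ref{CS}), the sum of $|Y(\ell) \cap Y(\ell')|$ over all ordered pairs of
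these lines is at least $\alpha^2 N^4 n$. Sort the pairs into $N^2$ classes,
according to the row of $\ell$ and the column of $\ell'$. We find a row $i$ and
a column $L$ for which
$$
\sum_{j=1}^N\ \sum_{\ell' \in L} |Y(\ell_{ij}) \cap Y(\ell')|\ \geq\
\alpha^2 N^2 n.
$$
The lines of $L$ have distinct slopes. Take
$$
Z = \lambda_i A, \qquad W = \{ \mu_{i1}, \ldots, \mu_{iN} \}, \qquad I_z = \R.
$$
An element $\lambda_i x + \mu_{ij}$ of $Y(\ell_{ij}) \cap Y(\ell')$ gives the
hit $(\lambda_i x, \mu_{ij}, \ell')$. Thus $L$ has an $(\alpha^2,n)$-system on
$B$.

\subsection{A descent lemma}

\begin{lemma} \label{descent}
Suppose that $L$ has a $(\beta,R)$-system on one of the sets $A$, $B$, and that
$\beta N \geq 2$. Then it has a
$\big( 2^{-10} \beta^4,\ 24R/(\beta N) \big)$-system on the other.
\end{lemma}

\noindent {\bf Proof.} By exchanging the coordinates if necessary, we may
assume that the given system is on $B$. For elements $s, s'$ of a finite set
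$S \subset \R$, write $d_S(s,s')$ for the absolute difference of their
positions when $S$ is listed in increasing order.
\medskip

{\it Neighbouring hits.} For each of the $Nn$ pairs $(z,\ell)$, list in
increasing order the $w$ for which $(z,w,\ell)$ is a hit. When $w < w'$ are
consecutive in this list, call $(z,\ell,w,w')$ a {\it link}. The number of
links is at least
$$
\beta N^2 n - Nn\ \geq\ \beta N^2 n/2.
$$
Each link determines two distinct elements of $X(\ell)$, namely
$$
x\ =\ \ell^{-1}(z+w), \qquad x'\ =\ \ell^{-1}(z+w').
$$
We claim that
\begin{equation} \label{totals}
\sum_{\rm links} d_W(w,w')\ \leq\ N^2 n, \qquad
\sum_{\rm links} d_A(x,x')\ \leq\ RNn.
\end{equation}
The first sum telescopes to less than $N$ for each $(z,\ell)$. For the second,
since $\ell$ is monotone, $d_A(x,x')$ counts the $a \in A$ with
$$
\ell(a)\ \in\ [z+w,\ z+w')\ \subseteq\ I_z.
$$
Given $a$ and $\ell$, there are at most $R$ possibilities for $z$. For each of
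them at most one link counts $a$, because the links belonging to $(z,\ell)$
have disjoint half-open intervals. This proves (\ref{totals}).
\medskip

{\it A popular short difference.} Put $r = 8R/(\beta N)$. By (\ref{totals}),
each of the two conditions
$$
d_W(w,w')\ \leq\ 8/\beta, \qquad d_A(x,x')\ \leq\ r
$$
fails for at most $\beta N^2 n/8$ links. So at least $\beta N^2 n/4$ links
satisfy both, and in particular $r \geq 1$. At most $8N/\beta$ pairs $w < w'$
meet the first condition. Hence a single pair $(w,w')$ occurs in at least
$\beta^2 Nn/32$ of these links. Keep only those, and put $u = w' - w > 0$.

Let $S_\ell \subseteq X(\ell)$ be the set of points $x'$ coming from the
retained links on $\ell$. Such a link is determined by $\ell$ and $x'$, so
$\sum_\ell |S_\ell| \geq \beta^2 Nn/32$. Moreover,
\begin{equation} \label{partner}
x' \in S_\ell \quad \Longrightarrow \quad x' - u/\lambda_\ell \in A
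\ \ {\rm and}\ \ d_A(x' - u/\lambda_\ell,\ x') \leq r.
\end{equation}

{\it The new system.} Take
$$
Z^*\ =\ A, \qquad W^*\ =\ \{ u/\lambda_\ell\ :\ \ell \in L \},
$$
and let $I^*_z$ be the smallest interval containing all $a \in A$ with
$d_A(a,z) \leq r$. Since the slopes are distinct, $|W^*| = N$. If a real number
lies in $I^*_z$, then so does the largest element of $A$ not exceeding it.
Therefore it lies in $I^*_z$ for at most $2r + 1 \leq 24R/(\beta N)$ values of
$z$.

By (\ref{CS}), at least $2^{-10} \beta^4 N^2 n$ triples $(x',\ell,\ell')$ have
$x' \in S_\ell \cap S_{\ell'}$. By (\ref{partner}) and the inclusion
$S_{\ell'} \subseteq X(\ell')$, each of them gives a hit
$$
(x' - u/\lambda_\ell,\ u/\lambda_\ell,\ \ell'),
$$
and different triples give different hits.
\hfill $\blacksquare$

\subsection{Conclusion of the proof}

Put $k = \lfloor 2/\eps \rfloor + 1$ and $\eta = \eps/(4 \cdot 5^k)$.

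\begin{lemma} \label{none}
For $n$ sufficiently large in terms of $\eps$, no set of $N$ lines with
distinct slopes has an $(n^{-\eta}, n)$-system on $A$ or on $B$.
\end{lemma}

\noindent {\bf Proof.} Let $\beta_j = n^{-5^j \eta}$ and
$R_j = n^{1 - j\eps/2}$. For $0 \leq j < k$ and $n$ large we have
$$
2^{-10} \beta_j^4\ \geq\ \beta_j^5\ =\ \beta_{j+1}, \qquad
\beta_j N\ \geq\ n^{3\eps/4}/2\ \geq\ 24 n^{\eps/2}.
$$
So Lemma \ref{descent} turns a $(\beta_j,R_j)$-system into a
$(\beta_{j+1},R_{j+1})$-system. An $(n^{-\eta},n)$-system would therefore lead
to a $(\beta_k,R_k)$-system, and there is none, because $R_k < 1$.
\hfill $\blacksquare$
\bigskip

Now take $\delta = \eta/2$. If all the lines in Theorem \ref{main} were
$n^{1-\delta}$-rich, subsection \ref{start} would produce an
$(n^{-\eta},n)$-system, contrary to Lemma \ref{none}. This proves
Theorem \ref{main}.

\section{Lines in general position} \label{general_section}

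To prove Theorem \ref{general}, keep the notation above, but take
$\delta = \eta/9$ and $\alpha = n^{-\delta}$. Suppose that $L$ consists of $N$
lines that are $\alpha n$-rich, with no two parallel and no three concurrent.
We construct a system for $L$.

For $x \in A$ and $\ell \in L$, let $e(x,\ell)$ count the $g \in L$ with
$g(x) \in Y(\ell)$. By (\ref{CS}),
$$
\sum_{x,\ell} e(x,\ell)\ =\ \sum_{g,\ell} |Y(g) \cap Y(\ell)|\ \geq\
\alpha^2 N^2 n.
$$
As $\alpha^4 N \geq 2$, another application of Cauchy--Schwarz gives
$$
\sum_{x,\ell} e(x,\ell) \big( e(x,\ell) - 1 \big)\ \geq\
\alpha^4 N^3 n - N^2 n\ \geq\ \alpha^4 N^3 n/2.
$$
So we can fix distinct $g, h \in L$ such that at least $\alpha^4 Nn/2$ pairs
$(x,\ell)$ have both $g(x)$ and $h(x)$ in $Y(\ell)$. Let
$S_\ell \subseteq X(\ell)$ consist of the numbers $\ell^{-1}(h(x))$ arising from
these pairs.

Let $y_0$ be the height at which $g$ and $h$ cross, and put
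$\kappa = \lambda_h/\lambda_g \notin \{0,1\}$. Then
$h(x) - y_0 = \kappa (g(x) - y_0)$, and hence
$$
\ell^{-1}(h(x))\ =\ \kappa\, \ell^{-1}(g(x)) + w_\ell, \qquad {\rm where}\ \
w_\ell\ =\ (1-\kappa)\, \ell^{-1}(y_0).
$$
It follows that $S_\ell \subseteq \kappa A + w_\ell$. Lines with the same
$w_\ell$ meet at height $y_0$, so no value of $w_\ell$ occurs three times. For
each value keep one line, with $|S_\ell|$ as large as possible. The resulting
set $L'$ has $\sum_{\ell \in L'} |S_\ell| \geq \alpha^4 Nn/4$.

Take $Z = \kappa A$ and $I_z = \R$, and let $W$ be any set of $N$ reals
containing all the $w_\ell$. By (\ref{CS}), at least $\alpha^8 N^2 n/16$ triples
$(x',\ell,\ell')$ have $\ell, \ell' \in L'$ and
$x' \in S_\ell \cap S_{\ell'}$. They give distinct hits
$(x' - w_\ell, w_\ell, \ell')$. Thus $L$ has an $(\alpha^8/16, n)$-system on
$A$. Since $\alpha^8/16 \geq n^{-\eta}$ for large $n$, this contradicts
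Lemma \ref{none}, and Theorem \ref{general} follows.

\section{Acknowledgements}

Several ingredients come from earlier work. The use of Cauchy--Schwarz on the
projections of rich lines, and the passage from parallel lines to translations,
are in \cite{BC}.

That most neighbouring pairs are close in two orderings at once is the idea of
Solymosi's sum-product argument \cite{solymosi}. The count (\ref{totals}) is a
variant of the proximity lemma of Solymosi and Zahl \cite[Section 2]{SZ}.
Hanson, Roche-Newton and Rudnev \cite{HRR} iterate the choice of a popular
consecutive difference in their work on higher convexity. The overall plan, in
which conjugating and taking differences brings maps ever closer to the
identity, recalls the classical proof of the Zassenhaus lemma on discrete
groups.

What we have not seen elsewhere is the descent of Lemma \ref{descent}, in which
the distinct slopes turn one short difference back into $N$ short translations.

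\end{document}
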